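# Powers of the roots of a reflection group, and the minimality of the braid arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marin proved that the squares of the linear forms defining an irreducible complex reflection arrangement span all quadratic forms. We compute the dimension of the span of the $k$-th powers for every $k$ and every irreducible complex reflection group. For the exceptional groups it is as large as possible, with exactly seven exceptions. We also extend Marin's theorem to reflection groups over arbitrary fields, to Dunkl arrangements and to simplicial arrangements, and show that only the braid arrangement is extremal. In particular, an irreducible simplicial arrangement of rank $n$ has at least $n(n+1)/2$ hyperplanes and at least $(n+1)!$ chambers.

## 1. Introduction

Let $V$ be an $n$-dimensional vector space over a field $K$. An *arrangement* of rank $n$ is a finite set $\mathcal A$ of linear hyperplanes $H=\ker\alpha_H$ of $V$ with zero intersection. The *braid arrangement* is defined, in suitable coordinates, by the forms $x_i$ and $x_i-x_j$.

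Let $h(k)$ be the rank of the map that evaluates forms of degree $k$ on $V^*$ at the vectors $\alpha_H$. If $\operatorname{char}K$ is $0$ or greater than $k$, then
$$h(k)=\dim\operatorname{span}\{\alpha_H^k : H\in\mathcal A\}.$$
Always $h(k)\le\min\{|\mathcal A|,\binom{n+k-1}{k}\}$.

### Previous results

Let $\mathcal A$ be the arrangement of an irreducible finite complex reflection group $W$, with roots $e_H$. Let $\kappa(W)$ be the least common multiple of the orders of the scalars $\zeta$ such that $we_H=\zeta e_H$ for some $w$ and $H$. Marin [M, Theorems 4.2, 6.4, 5.5] proved the following.

1. The squares $\alpha_H^2$ span $S^2V^*$. Hence $|\mathcal A|\ge n(n+1)/2$.
2. The map $\mathbb C\mathcal A\to S^2V^*$, $H\mapsto\alpha_H^2$, can be made equivariant exactly when $\kappa(W)=2$.
3. The module $\mathbb C\mathcal A$ belongs to a family $R_\tau$, $\tau\in\mathbb C$, of representations of the braid group with $R_{\tau+\kappa}\cong R_\tau$, and $\kappa$ is the least positive $\tau$ with $R_\tau\cong R_0$.

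He also showed that (1) fails for the irreducible arrangement $xyz(x-y)(y-z)$. Beck [Be] later gave a cohomological interpretation of $\kappa(W)$.

For $k\ge3$, I know only of results on individual configurations.

- The rank-four exceptional configurations are studied in [CF+, PSS], and their Waldschmidt constants in [CHS, HH+]. In particular, the $G_{32}$ configuration is arithmetically Gorenstein [CF+].
- The roots of $G_{33}$ are the 45 nodes of the Burkhardt quartic (see [Hu]), which are known to impose 30 conditions on cubics.
- Some values for real groups follow from the theory of spherical designs [DGS].

I claim no novelty for those individual values, although they are reproved below. For simplicial arrangements, Cuntz and Mücksch [CM] showed that irreducibility passes to restrictions.

### New results

The first theorem extends (1) to all degrees.

**Theorem A.** *Let $W$ be an irreducible complex reflection group of rank $n$ with $N$ reflecting hyperplanes, and let $k\ge1$.*

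*(a) If $n\le2$, or $W$ is of type $A_n$, or $W$ is exceptional, then*
$$h(k)=\min\left\{N,\binom{n+k-1}{k}\right\},$$
*with exactly seven exceptions:*

| $W$ | $G_{26}$ | $G_{26}$ | $F_4$ | $G_{32}$ | $G_{32}$ | $G_{32}$ | $G_{33}$ |
|---|---|---|---|---|---|---|---|
| $k$ | 5 | 6 | 4 | 4 | 5 | 6 | 3 |
| $h(k)$ | 18 | 20 | 23 | 30 | 36 | 39 | 30 |
| the minimum | 21 | 21 | 24 | 35 | 40 | 40 | 35 |

*(b) If $W=G(m,p,n)$ with $m\ge2$ and $n\ge3$, then*
$$h(k)=n+\binom n2\min(k-1,m)-\varepsilon,$$
*where $\varepsilon=n$ if $p=m<k$, $\varepsilon=1$ if $p=m=k$ is odd, and $\varepsilon=0$ otherwise.*

*Consequently, for $n\ge3$, the $k$-th powers span $S^kV^*$ if and only if $k\le k_W$, where:*

| $k_W$ | $W$ |
|---|---|
| 2 | $A_n,\ G(m,p,n),\ G_{33},\ E_6,\ E_7$ |
| 3 | $G_{25},\ F_4,\ G_{32},\ E_8$ |
| 4 | $H_3,\ G_{26},\ G_{29},\ G_{34}$ |
| 5 | $G_{24},\ H_4,\ G_{31}$ |
| 8 | $G_{27}$ |

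The second theorem removes the group from (1). Call two distinct hyperplanes an *ordinary pair* if no third member of $\mathcal A$ contains their intersection. Consider three classes of arrangements.

- **(I)** $K$ is arbitrary, and $\mathcal A$ is the set of kernels of a family of rank-one endomorphisms acting irreducibly on $V$. Two of these endomorphisms commute whenever their kernels form an ordinary pair.
- **(II)** $K=\mathbb C$, $\mathcal A$ is irreducible, and for some positive definite Hermitian form on $V^*$ we have $\alpha_H\perp\alpha_{H'}$ for every ordinary pair.
- **(III)** $K=\mathbb R$, and $\mathcal A$ is irreducible and simplicial.

Class (I) contains the arrangement of every finite irreducible group generated by pseudo-reflections over any field, with transvections allowed (see §3). Class (II) contains the irreducible complex reflection arrangements, the irreducible Dunkl arrangements with nonzero weights [CHL], and the complexified irreducible Euclidean $\vee$-systems. The classification of the last of these is open [BPV].

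Let $\mu\ge3$ be the least number of hyperplanes through a codimension-two subspace that lies on at least three of them.

**Theorem B.** *Let $\mathcal A$ have rank $n\ge2$ and belong to class (I), (II) or (III), or be a restriction of such an arrangement. Then*
$$h(k)=\binom{n+k-1}{k}\qquad\text{for all }k<\mu.$$
*In particular, the $\alpha_H^2$ span $S^2V^*$ if $\operatorname{char}K\ne2$. In every characteristic $|\mathcal A|\ge n(n+1)/2$, with equality only for the braid arrangement.*

By Theorem A, the range $k<\mu$ is sharp for $A_n$, $G_{25}$ and $G_{32}$. The bound on $|\mathcal A|$ is the first of a series.

**Theorem C.** *Let $\mathcal A$ have rank $n$ and belong to class (II) or (III).*

*(a) The number of intersections of codimension $r$ is at least the Stirling number $S(n+1,n+1-r)$ of the second kind.*

*(b) The Poincaré polynomial of $\mathcal A$ is coefficientwise at least $\prod_{j=1}^n(1+jt)$. Unless $\mathcal A$ is the braid arrangement, the inequality is strict in every degree $1,\dots,n$.*

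*In particular, an irreducible simplicial arrangement of rank $n$ has at least $(n+1)!$ chambers, with equality only for the braid arrangement.*

All these bounds are attained by the braid arrangement. Finally we strengthen (2) and (3).

**Theorem D.** *Let $W$ be an irreducible complex reflection group of rank $n$, and let $k\ge1$.*

*(a) The $\alpha_H$ can be chosen so that $\mathbb C\mathcal A\to S^kV^*$, $H\mapsto\alpha_H^k$, is equivariant if and only if $\kappa(W)$ divides $k$.*

*(b) There is always an equivariant map $R_k\to S^kV$ of rank $h(k)$. For $n\ge3$ it is an isomorphism exactly when $(W,k)$ is one of*
$$(A_n,2),\quad(E_8,3),\quad(H_3,4),\quad(G_{34},4),\quad(G_{24},5),\quad(G_{27},8).$$

*(c) If $n\ge3$ and $\tau,\tau'\in\mathbb C$, then $R_\tau\cong R_{\tau'}$ if and only if $\tau-\tau'\in\kappa(W)\mathbb Z$. This fails in rank two.*

Theorems B and C use no classification. Theorems A and D use the Shephard–Todd classification and standard descriptions of the groups [Co, LT, OT], stated where needed. No new machine computation is used.

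## 2. Jointed configurations

Put $U=V^*$ and $E=\{[\alpha_H]\}\subset\mathbb P(U)$. We identify projective subspaces with the corresponding linear subspaces.

A *flat* is the intersection of $E$ with a subspace, regarded as a configuration in its span. Its *rank* is the dimension of that span, and a *plane* is a flat of rank 3. For a flat $F$, let $E/F$ be the image of $E\setminus F$ in $\mathbb P(U/\langle F\rangle)$. Flats correspond to localizations of $\mathcal A$, and the quotients $E/F$ correspond to restrictions.

A subspace $L$ *splits* $E$ if $U=L\oplus L'$ for some $L'$ with $E\subset L\cup L'$. Thus $E$ is irreducible when only $0$ and $U$ split it.

A line is *long* if it contains at least three points of $E$. For $p\in E$, let $L_p$ be the span of $p$ and all long lines through $p$. Call $E$ *jointed* if $L_p=U$ for every $p\in E$.

Part (iii) of the next lemma uses the polynomial argument from the joints problem, due to Guth–Katz, Kaplan–Sharir–Shustin [KSS] and Quilodrán. Part (iv) is related to the structure theorem of Chao and Yu [CY]; we prove it directly.

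**Lemma 2.1.** *Let $E$ be jointed of rank $n\ge2$.*

*(i) Every quotient $E/F$ is jointed.*

*(ii) At least $n$ points of $E$ lie outside any hyperplane of $U$.*

*(iii) No nonzero form of degree less than $\mu$ vanishes on $E$. Hence $|E|\ge\binom{n+1}2$.*

*(iv) If $|E|=\binom{n+1}2$, then $\mathcal A$ is the braid arrangement.*

*Proof.* (i) Let $q\in E\setminus F$ have image $\bar q$. A long line through $q$ either collapses to $\bar q$ or maps injectively to a long line through $\bar q$. These images span $U/\langle F\rangle$.

(ii) Take $p\in E$ outside the hyperplane. It lies on at least $n-1$ long lines, and each contains another point of $E$ outside the hyperplane.

(iii) Extend scalars to $\bar K$. Let $f\ne0$ be a form of least degree vanishing on $E$, and suppose $\deg f<\mu$. Then $f$ vanishes identically on every long line. As $L_p=U$, the differential of $f$ vanishes at every $p\in E$. By minimality, all partial derivatives of $f$ are zero. So the characteristic is a prime $\ell$ and $f=g^\ell$, again contradicting minimality. Since $\mu\ge3$, evaluation is injective on quadrics, which gives the bound.

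(iv) Now evaluation is a bijection from quadrics to $K^E$. So a subset of $E$ spanning a space of dimension $r$ has at most $\binom{r+1}2$ points. In particular, every long line has exactly three points.

Let $p$ lie on $m$ long lines. By (i) and (iii),
$$|E|-1-m=|E/p|\ge\binom n2,$$
the bound being trivial in rank one. Thus $m\le n-1$. So every point lies on exactly $n-1$ long lines, and their directions are independent. The set $O$ of points forming an ordinary pair with $p$ has $\binom{n+1}2-1-2(n-1)=\binom{n-1}2$ elements. Hence $\dim\langle O\rangle\ge n-2$.

Let $f$ be a quadric vanishing on $E\setminus\{p\}$ but not at $p$. For $o\in O$, the long lines through $o$ avoid $p$, so $f$ vanishes on them. Thus $f$ and its differential vanish at $o$, and $f$ factors through $U/\langle O\rangle$. This space has dimension at most 2, so $f=\lambda\lambda'$ is a product of linear forms over $\bar K$.

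Neither factor vanishes at $p$. So on each long line through $p$, each factor vanishes at exactly one of the two other points of $E$. The points of $E$ where $\lambda\ne0$ therefore form a basis $c_1,\dots,c_n$ of $U$.

A long line through $c_i$ contains at most one zero of $\lambda$, so it contains some other $c_j$. There are $n-1$ such lines, so every line $c_ic_j$ has a third point $p_{ij}\in E$. By counting, the $c_i$ and $p_{ij}$ exhaust $E$.

Comparing supports in the basis $(c_i)$ shows that a long line through $p_{ij}$, other than $c_ic_j$, must have the form $\{p_{ij},p_{ik},p_{jk}\}$. There are $n-2$ such lines, so all these triples are collinear. Scale the basis so that $p_{1j}=[c_1-c_j]$. Then $p_{ij}=[c_i-c_j]$ for all $i,j$. ∎

## 3. Proof of Theorem B

By Lemma 2.1, it suffices to show that $E$ is jointed in each of the three classes.

### Classes (I) and (II)

Write an operator of the family as $\rho(x)=\alpha_H(x)v_\rho$, with $v_\rho\ne0$. Suppose $\rho,\rho'$ commute and have different kernels $H,H'$. Then
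$$\alpha_H(v_{\rho'})\,\alpha_{H'}(x)\,v_\rho=\alpha_{H'}(v_\rho)\,\alpha_H(x)\,v_{\rho'}\quad\text{for all }x,$$
which forces $\alpha_{H'}(v_\rho)=0$. So in class (I):

$(*)$ *If $\ker\rho=H\ne H'$ and $\alpha_{H'}(v_\rho)\ne0$, then $\alpha_H$ and $\alpha_{H'}$ span a long line.*

For $0\ne v\in V$, let $U_v\ne0$ be the span of the $\alpha_{H'}$ with $\alpha_{H'}(v)\ne0$. We claim that $U_v=U$.

The transpose of $\rho$ sends such an $\alpha_{H'}$ to $\alpha_{H'}(v_\rho)\alpha_H$. Suppose this is nonzero and $H\ne H'$. By $(*)$, the line through $\alpha_H$ and $\alpha_{H'}$ is long. At most one of its points vanishes on $v$, so at least two lie in $U_v$, and hence $\alpha_H\in U_v$. Thus $U_v$ is stable under all the transposes, and irreducibility proves the claim.

Now take $v=v_\rho$ with $\ker\rho=H$. By $(*)$, $U_v\subset L_{[\alpha_H]}$. So $E$ is jointed.

Class (II) is contained in class (I). Take as transposed operators the orthogonal projections of $U$ onto the lines $\mathbb C\alpha_H$. They commute for ordinary pairs. If $L$ is stable under all of them, then every $\alpha_H$ lies in $L$ or in $L^\perp$. So $L$ splits $E$, and $L$ is $0$ or $U$.

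For an irreducible group generated by pseudo-reflections, take the operators $\rho=s-1$, where $s$ runs over all its pseudo-reflections. Let $\ker\rho=H\ne H'$. If $\alpha_{H'}(v_\rho)\ne0$, then
$$\alpha_{H'}\circ s=\alpha_{H'}+\alpha_{H'}(v_\rho)\alpha_H$$
defines a third reflecting hyperplane through $H\cap H'$. So $\rho\rho'=\rho'\rho=0$ for ordinary pairs, and the arrangement is in class (I).

Neither these arguments nor the proof of Lemma 2.1(iii) uses finiteness. In characteristic different from 2, the squares therefore also span for infinite irreducible reflection groups.

### Class (III)

We reduce to rank three by a criterion valid over any field.

**Proposition 3.1.** *Suppose that $G/F$ is jointed whenever $F\subset G$ are flats of $E$ and $G/F$ is irreducible of rank 3. Then $L_p$ splits $E$ for every $p\in E$. In particular, if $E$ is irreducible, then it is jointed.*

*Proof.* The hypothesis passes to flats and quotients. We use induction on the rank, the case of rank at most 2 being clear. Every irreducible plane through $p$ is jointed, and so lies in $L_p$. A reducible plane consists of a line and one further point.

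*Case 1: $p$ lies on no long line.* Choose $q\ne p$ in $E$. Every plane $G$ through $p$ and $q$ is reducible. It consists either of three points, or of a long line and the point $p$. In both cases $G/q$ has two points. So the image $\bar p$ lies on no long line of $E/q$.

By induction, the other points of $E/q$ lie in a hyperplane missing $\bar p$. Since the line $pq$ has no third point, the preimage of this hyperplane contains $E\setminus\{p\}$ and misses $p$. So $L_p=p$ splits $E$.

*Case 2: $p$ lies on a long line $\ell$.* Let $\bar\ell$ be the corresponding point of $E/p$, and let $G\supset\ell$ be a plane. If $G$ is reducible, then $G/p$ has two points. If $G$ is irreducible, then $G/p$ has at least three, by Lemma 2.1(i).

So the long lines through $\bar\ell$ come exactly from the irreducible planes containing $\ell$. These planes lie in $L_p$. They include the plane spanned by $\ell$ and any other long line through $p$. Hence $L_{\bar\ell}=L_p/p$.

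By induction this subspace splits $E/p$. So there is a subspace $M$ with
$$U=L_p+M,\qquad L_p\cap M=p,\qquad E\subset L_p\cup M.$$
The flat $E\cap M$ spans $M$ and has smaller rank than $E$, and $p$ lies on none of its long lines. By induction $M=p\oplus L'$, where $L'$ contains the other points of $E\cap M$. Then $U=L_p\oplus L'$ and $E\subset L_p\cup L'$. ∎

Localizations and restrictions of simplicial arrangements are simplicial (see [CM]). It remains to treat an irreducible line arrangement in $\mathbb{RP}^2$ whose regions are all triangles. We must show that each line $H$ contains at least two points of multiplicity at least 3.

No line has exactly two vertices with one of them double. Otherwise all lines but one would pass through the other vertex, and the arrangement would be reducible.

Suppose $H$ has at most one point of multiplicity at least 3. Then it has at least three vertices, and so it has two consecutive double points $a=H\cap A$ and $b=H\cap B$. Both triangles on the edge $ab$ have third vertex $c=A\cap B$. Their sides on $A$ are the two arcs from $a$ to $c$. So $a$ and $c$ are the only vertices on $A$, a contradiction. This proves Theorem B. ∎

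## 4. Proof of Theorem C

Classes (II) and (III) are closed under passing to irreducible flats, so every irreducible flat of $E$ is jointed. In a jointed flat of rank $j\ge2$, a point and $j-2$ independent long lines through it span a flat of rank $j-1$. This flat is irreducible, because in any splitting a long line lies in one summand.

We thus obtain a chain $\varnothing=F_0\subset F_1\subset\dots\subset F_n=E$, where $F_j$ is irreducible of rank $j$. By Lemma 2.1(ii),
$$b_j:=|F_j\setminus F_{j-1}|\ge j.$$

(a) Let $f_r$ count the flats of rank $r$, and put $F=F_{n-1}$. Let $1\le r\le n$, and let $X\subset F$ be a flat of rank $r-1$. The quotient $E/X$ is jointed of rank $n-r+1$, so it has at least $n-r+1$ points outside $F/X$. These give distinct flats $Y$ of rank $r$ with $Y\cap F=X$. Hence
$$f_r(E)\ge f_r(F)+(n-r+1)f_{r-1}(F).$$
The claim follows by induction from the recurrence
$$S(n+1,n+1-r)=S(n,n-r)+(n+1-r)S(n,n+1-r).$$

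(b) We use a standard ordering argument (compare [BZ]). Order $E$ so that the blocks $F_j\setminus F_{j-1}$ come in order of increasing $j$. A *broken circuit* is a minimal dependent set with its least element removed. The coefficient of $t^r$ in the Poincaré polynomial $\pi(t)$ counts the $r$-subsets of $E$ containing no broken circuit [OT, Chapter 3].

The largest element of a circuit lies in the span of the others, so its two largest elements lie in the same block. Circuits have at least three elements. Therefore a set meeting each block at most once contains no broken circuit, and
$$\pi(t)\ge\prod_j(1+b_jt)$$
coefficientwise.

If $\mathcal A$ is not the braid arrangement, then $\sum b_j>\binom{n+1}2$ by Theorem B. So some $b_j>j$, which gives strict inequality in every degree $1,\dots,n$. Finally, a real arrangement has $\pi(1)$ chambers by Zaslavsky's theorem [OT, Theorem 2.68]. ∎

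## 5. Proof of Theorem A

An invariant Hermitian form identifies the $\alpha_H$ antilinearly with the roots $e_H$. So $h(k)$ is the dimension of the span of the $e_H^k$ in $S^kV$. In this section $E$ denotes the set of root lines. Multiplying by a linear form with no zero on $E$ gives two rules.

- If $h(k)=\binom{n+k-1}{k}$, the corresponding equality holds in all smaller degrees.
- If $h(k)=N$, then $h(k')=N$ for all $k'\ge k$.

So only a few degrees need to be computed for each group. Rank at most 2 is interpolation in one variable. For $A_n$, Theorem B gives $h(2)=\binom{n+1}2=N$. We treat the other groups in five families.

### 5.1. The groups $G(m,p,n)$

Let $x_1,\dots,x_n$ be the standard basis of $V$. The roots are
$$\mathsf D(m,n)=\{x_i-\zeta x_j: i<j,\ \zeta^m=1\}\quad\text{if }p=m,$$
and $\mathsf B(m,n)=\mathsf D(m,n)\cup\{x_1,\dots,x_n\}$ if $p<m$. By Fourier inversion in $\zeta$, the $k$-th powers of $\mathsf D(m,n)$ have the same span as the polynomials
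$$P_{ijr}=\sum_{a\equiv r\ (\mathrm{mod}\ m)}(-1)^a\binom ka x_i^{k-a}x_j^a\qquad(i<j,\ r\in\mathbb Z/m).$$
Modulo the pure powers $x_i^k$, exactly $\min(k-1,m)$ of these are nonzero for each pair $i<j$, and the nonzero ones have disjoint supports. This proves (b) for $\mathsf B(m,n)$, and for $\mathsf D(m,n)$ when $k>m$.

If $k<m$, the nonzero $P_{ijr}$ are, up to scalars, all monomials in at most two variables. If $k=m$, they are the monomials in exactly two variables and the binomials $x_i^m+(-1)^mx_j^m$. For $n\ge3$, these binomials span a space of dimension $n$ if $m$ is even and $n-1$ if $m$ is odd. This completes (b).

### 5.2. The groups $G_{25},G_{26},F_4,G_{29},G_{31}$

Let $T(m,p,n)$ be the diagonal subgroup of $G(m,p,n)$, and put $\sigma=x_1+\dots+x_n$. In the standard models of these five groups, the root lines are spanned by $E_0\cup T\sigma$, where:

| $W$ | $G_{25}$ | $G_{26}$ | $F_4$ | $G_{29}$ | $G_{31}$ |
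|---|---|---|---|---|---|
| $E_0$ | $\{x_1,x_2,x_3\}$ | $\mathsf B(3,3)$ | $\mathsf B(2,4)$ | $\mathsf D(4,4)$ | $\mathsf B(4,4)$ |
| $T$ | $T(3,1,3)$ | $T(3,1,3)$ | $T(2,1,4)$ | $T(4,4,4)$ | $T(4,2,4)$ |
| $N$ | $3+9$ | $12+9$ | $16+8$ | $24+16$ | $28+32$ |

Monomials $x^a$ and $x^b$ have the same $T$-character exactly when
$$a-b\in m\mathbb Z^n+\mathbb Z\,\tfrac mp(1,\dots,1).$$
The $k$-th powers of $T\sigma$ have the same span as the $T$-isotypic components of $\sigma^k$. Each component contains every degree-$k$ monomial of its character, with nonzero coefficient.

Call a monomial *wide* if it involves more variables than any vector of $E_0$ does. No wide monomial occurs in a power of a vector of $E_0$. Writing $h_0$ for the function $h$ of $E_0$, we get
$$h(k)\ge h_0(k)+\#\{\text{characters of wide monomials of degree }k\}.$$

In the following table, $h_0$ comes from §5.1, except for $G_{25}$, where it is clearly 3. An entry such as 2110 (6) means that the permutations of the exponent vector $(2,1,1,0)$ give six characters. Different entries in a row give different characters.

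| $W$ | $k$ | $h_0(k)$ | wide monomials | bound |
|---|---|---|---|---|
| $G_{25}$ | 3 | 3 | 210 (6), 111 (1) | 10 |
| | 4 | 3 | 310 (3), 220 (3), 211 (3) | 12 |
| $G_{26}$ | 4 | 12 | 211 (3) | 15 |
| | 5 | 12 | 311 (3), 221 (3) | 18† |
| | 6 | 12 | 411 (1), 321 (6), 222 (1) | 20† |
| | 7 | 12 | 421 (3), 331 (3), 322 (3) | 21 |
| $F_4$ | 3 | 16 | 1110 (4) | 20 |
| | 4 | 16 | 2110 (6), 1111 (1) | 23† |
| | 5 | 16 | 2210 (4), 2111 (4) | 24 |
| $G_{29}$ | 4 | 22 | 2110 (12), 1111 (1) | 35 |
| | 5 | 24 | 3110 (12), 2111 (4) | 40 |
| $G_{31}$ | 5 | 28 | 3110 (12), 2210 (12), 2111 (4) | 56 |
| | 6 | 28 | 4110 (6), 3210 (12), 3111 (4), 2220 (4), 2211 (6) | 60 |

Every unmarked bound equals $N$ or $\dim S^kV$, and so is exact.

In the three marked rows, the monomials whose characters are not listed are, respectively,
$$x_i^5,\ x_i^2x_j^3;\qquad x_i^6,\ x_i^3x_j^3;\qquad x_i^4,\ x_i^2x_j^2.$$
For each mixed monomial $x_i^{k-a}x_j^a$ here, $a$ is the only integer of $[1,k-1]$ in its class modulo $m$. By §5.1, all these monomials lie in the span of the powers of $E_0$. The unlisted components of $\sigma^k$ thus contribute nothing, and the marked bounds are exact too.

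### 5.3. The groups $H_3,G_{24},G_{27}$

Put $q=5,7,9$ respectively, so that $N=15,21,45$. We have $W=\{\pm1\}\times W'$, where $W'\subset SL_3(\mathbb C)$ is $PSL_2(5)$, $PSL_2(7)$, or the triple cover of $PSL_2(9)$. The root lines are the fixed lines of the involutions of $W'$. These involutions correspond bijectively to those of $PSL_2(q)$.

Put $k=4,5,8$ respectively. Then $\binom{k+2}2=N$, so we must show that a square evaluation matrix is invertible. We do this modulo a prime dividing $q$.

Realize $W'$ over a number field, localize its ring of integers at such a prime, and choose a stable lattice. Reduce this lattice and extend scalars to $\bar{\mathbb F}_q$. Scalars of order 3 reduce to 1 in characteristic 3, so we obtain a three-dimensional representation of $PSL_2(q)$. Involutions have eigenvalues $1,-1,-1$, so it has a nontrivial composition factor.

By [BN], the only nontrivial simple $\bar{\mathbb F}_q[PSL_2(q)]$-modules of dimension at most 3 are the Frobenius twists of the module of binary quadratic forms. Twisting does not change the image of the group. So primitive root vectors reduce to generators of the fixed lines of the involutions on binary quadratics.

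An involution of $PSL_2(q)$ is determined by its two fixed points on $\mathbb P^1(\bar{\mathbb F}_q)$. Its fixed quadratic is the one vanishing at these two points. For $q=5,9$, all pairs of distinct points of $\mathbb P^1(\mathbb F_q)$ occur. For $q=7$, the pairs are the 21 pairs $\{s,s^7\}$ with $s\in\mathbb F_{49}\setminus\mathbb F_7$.

Suppose a nonzero form of degree $k$ vanishes at all these quadratics. Evaluating it on products of two linear forms gives a nonzero form $F(s,t)$ of bidegree $(k,k)$ on $\mathbb P^1\times\mathbb P^1$ that vanishes at all these pairs.

If $q=5$ or $9$, then $k=q-1$. For each $s\in\mathbb P^1(\mathbb F_q)$, the form $F(s,\cdot)$ has $q>k$ zeros and so is zero. There are more than $k$ such $s$, so $F=0$.

If $q=7$, the polynomial $F(s,s^7)$ has degree at most 40 and has 42 zeros, so it is zero. The monomials $s^{a+7b}$ with $0\le a,b\le5$ are distinct, so again $F=0$.

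Both cases are contradictions. Thus $h(k)=N=\binom{k+2}2$.

### 5.4. The group $H_4$

The roots are the elements of the binary icosahedral group in $SU(2)\subset M_2(\mathbb C)=V$. So $h(k)$ is the dimension of the image of its group algebra in $\operatorname{End}((\mathbb C^2)^{\otimes k})$. This is the sum of the squared dimensions of the distinct irreducible constituents.

The modules $S^j\mathbb C^2$ are irreducible for $j\le5$. The module $S^6\mathbb C^2$ is a sum of irreducibles of dimensions 4 and 3, the latter different from $S^2\mathbb C^2$. Hence
$$h(5)=2^2+4^2+6^2=56=\dim S^5V,$$
$$h(6)=1^2+3^2+5^2+4^2+3^2=60=N.$$

### 5.5. The groups $E_6,E_7,E_8,G_{32},G_{33},G_{34}$

We use Gram matrices, as in [DGS]. For unit roots, $h(k)$ is the rank of the positive semidefinite matrix $\Gamma_k=(\langle e_H,e_{H'}\rangle^k)$. In the standard root systems of these groups, every nonzero off-diagonal entry $z$ of $\Gamma_1$ satisfies
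$$z=\pm\tfrac12\ \ (E_n),\qquad z^6=\tfrac1{64}\ \ (G_{33},G_{34}),\qquad z^6=-\tfrac1{27}\ \ (G_{32}).$$

By Schur's lemma, $\sum_{H'}|\langle e_H,e_{H'}\rangle|^2=N/n$. So each row has $\nu$ nonzero off-diagonal entries, where $1+\nu|z|^2=N/n$. Cauchy–Schwarz gives
$$h(k)\ge\frac{(\operatorname{tr}\Gamma_k)^2}{\operatorname{tr}\Gamma_k^2}=\frac N{1+\nu|z|^{2k}}.\tag{1}$$
If equality holds, all nonzero eigenvalues of $\Gamma_k$ equal $N/h(k)$.

**$E_6,E_7,E_8$.** Since $z^3=z/4$, the matrix $\Gamma_3=\frac34I+\frac14\Gamma_1$ is positive definite. So $h(3)=N$. Theorem B gives $h(2)=\dim S^2V$.

**$G_{34}$.** Since $z^4=\bar z^2/4$, the matrix $\Gamma_4=\frac34I+\frac14\overline{\Gamma_2}$ is positive definite. So $h(4)=N=126=\dim S^4V$.

**$G_{33}$.** The same argument gives $h(4)=N=45$, and Theorem B gives $h(2)=15$. Here $n=5$ and $\nu=32$, so (1) gives $h(3)\ge30$.

For the reverse inequality, let $f\ne0$ be an invariant of degree 4, the smallest degree of $G_{33}$. The root lines form one orbit and $\kappa(G_{33})=6$ [M, §6]. So each root is an eigenvector of some group element with eigenvalue of order 6, and $f$ vanishes at all roots.

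A long line contains two non-orthogonal roots, whose reflections generate a group of type $A_2$. On their span, $f$ is a multiple of the square of the invariant quadratic form of $A_2$. That form is nonzero on roots, so $f$ vanishes on every long line.

Since $E$ is jointed, the five partial derivatives of $f$ vanish on $E$. They are linearly independent because $V$ is irreducible. So $h(3)\le35-5=30$.

**$G_{32}$.** Here $N=40$, $n=4$, $|z|^2=1/3$ and $\nu=27$. For $k=1,2,3$, the bound (1) is $4,10,20$, which equals $\dim S^kV$. So equality holds. Thus $\Gamma_1$ has eigenvalue 10 with multiplicity 4, and $\Gamma_2$ has eigenvalue 4 with multiplicity 10.

Define $\Gamma_0=I+A$, where $A$ is the adjacency matrix of the non-orthogonality graph. This graph is connected and 27-regular, so 28 is a simple eigenvalue of $\Gamma_0$.

For $j=0,1,2$ we have $z^{6-j}=-3^{j-3}\bar z^j$, and therefore
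$$\Gamma_{6-j}=3^{j-3}\left((1+3^{3-j})I-\overline{\Gamma_j}\right).$$
So $\Gamma_4,\Gamma_5,\Gamma_6$ have kernels of dimensions $10,4,1$. This gives $h(4)=30$, $h(5)=36$ and $h(6)=39$. Finally, $\Gamma_7$ is strictly diagonally dominant because $27\cdot3^{-7/2}<1$. So $h(7)=40$.

This covers all fifteen exceptional groups of rank at least 3 and proves Theorem A. ∎

## 6. Proof of Theorem D

We recall the character of $R_\tau$ from [M, §5]. Let $\gamma$ be a path in $V\setminus\bigcup\mathcal A$ from a point $z$ to $wz$, with $w\in W$. It defines a conjugacy class of the braid group, on which the character is
$$\chi_\tau(\gamma)=\sum_{wH=H}\exp\left(\tau\int_\gamma\frac{d\alpha_H}{\alpha_H}\right).\tag{2}$$
For integral $k$, the representation $R_k$ factors through $W$, and $\chi_k(w)=\sum_{we_H=\zeta e_H}\zeta^k$.

**(a)** If the map is equivariant and $w\alpha_H=\zeta\alpha_H$, then $\zeta^k=1$. So $\kappa$ divides $k$.

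Conversely, fix $H_0$ in each orbit. Choose $w_H$ with $w_HH_0=H$, and put $\alpha_H=w_H\alpha_{H_0}$. Then $w\alpha_H=\zeta\alpha_{wH}$, where $\zeta$ is the eigenvalue of $w_{wH}^{-1}ww_H$ on $\alpha_{H_0}$. If $\kappa$ divides $k$, then $\zeta^k=1$, and the map is equivariant.

**(b)** Comparing characters gives $R_k\cong\bigoplus_H(\mathbb Ce_H)^{\otimes k}$. The natural map from this sum to $S^kV$ is equivariant and has rank $h(k)$. The list of isomorphisms follows from Theorem A. For the infinite series, note that $k\le2$, and that $N=\binom{n+1}2$ occurs only in type $A$, which includes $G(2,2,3)=A_3$.

**(c)** The "if" direction is [M, Theorem 5.5]. Suppose $\chi_\tau=\chi_{\tau'}$, and put $l=\tau'-\tau$.

*Step 1: if an irreducible parabolic subgroup $W_0$, possibly $W$ itself, has centre of order $c>1$, then $l\in c\mathbb Z$.*

Let $V_0$ be the span of the roots of $W_0$. Some $w\in W_0$ acts by $e^{2\pi i/c}$ on $V_0$ and trivially on $V_0^\perp$. Take generic $z_0\in V_0$ and $z_1\in V_0^\perp$, with $z_0$ small. The path $\gamma(t)=z_1+e^{2\pi it/c}z_0$, $0\le t\le1$, avoids all hyperplanes.

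A $w$-stable hyperplane has its root in $V_0$ or in $V_0^\perp$. The integral in (2) is then $2\pi i/c$ or $0$, respectively. So $\chi_\tau(\gamma)=ae^{2\pi i\tau/c}+b$ for constants $a>0$ and $b$. This proves the claim.

*Step 2: exceptional groups.* By the table in [M, §6], the exceptional groups of rank at least 3 satisfy $\kappa(W)=|Z(W)|>1$, apart from three groups.

- $G_{25}$ has $\kappa=6$, centre of order 3, and a parabolic subgroup $G_4$ with centre of order 2.
- $G_{33}$ has $\kappa=6$, centre of order 2, and a parabolic subgroup $G(3,3,3)$ with centre of order 3.
- $E_6$ has $\kappa=2$ and a parabolic subgroup $A_1$.

In every case Step 1 gives $l\in\kappa\mathbb Z$.

*Step 3: the groups $G(m,p,n)$, including the symmetric groups ($m=1$).* The group and its roots are defined over $\mathbb Q(e^{2\pi i/m})$, so $\kappa$ divides $\operatorname{lcm}(2,m)$. A parabolic subgroup $A_1$ gives $l\in2\mathbb Z$. It remains to show that $m$ divides $l$ when $m\ge3$.

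For $m=3$, use the parabolic subgroup $G(3,p,3)$, whose centre has order 3.

For $m\ge4$, choose $z$ with nonzero coordinates of distinct absolute values, and put
$$\gamma(t)=\operatorname{diag}(e^{2\pi it/m},e^{2\pi it/m},e^{-4\pi it/m},1,\dots,1)\,z.$$
Formula (2) gives $\chi_\tau(\gamma)=ay+by^{-2}+\text{const}$, where $y=e^{2\pi i\tau/m}$, $a\ge m$ and $b\in\{0,1\}$. Replacing $t$ by $-t$ replaces $y$ by $y^{-1}$, so we may assume $|y|\ge1$.

Passing from $\tau$ to $\tau'$ multiplies $y$ by $\eta=e^{\pm2\pi il/m}$, which has modulus 1. Equality of the characters gives
$$a|\eta-1|\le|\eta^{-2}-1|\le2|\eta-1|.$$
Since $a\ge4$, we get $\eta=1$, as required.

*Rank two.* The group $G(6,3,2)$ has $\kappa=6$. Every eigenvalue of a group element on a root $x_1-\zeta x_2$ is $\pm1$. The roots $x_1,x_2$ are eigenvectors only of the elements $\operatorname{diag}(a,b)$, where $a^6=b^6=(ab)^2=1$. For these elements $a^2+b^2=a^4+b^4$. Hence $\chi_2=\chi_4$ and $R_2\cong R_4$, although $6$ does not divide $4-2$. ∎
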